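\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\HGL}{\mathsf{HGL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\Fm}{\mathit{Fm}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\PL}{\mathit{PL}}
\newcommand{\Prv}{\mathit{Pr}}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\N}{\mathbb{N}}

\title{(In)completeness in infinitary provability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the G\"odel-L\"ob logic in the language with countable conjunctions and disjunctions. Answering a question of Mojtahedi, Pakhomov and Sold\`a, we show that its Hilbert-style calculus is Kripke incomplete. In fact, no calculus with countable well-founded derivations and Borel rules is sound and Kripke complete, whereas one additional rule with $\aleph_1$ premises gives completeness. Without the Barcan axiom, the calculus turns out to be sound and complete for scattered topological spaces. In addition, we prove that the provability logic of a theory over a countable stable admissible set is described neither by the calculus nor by Kripke semantics, and that it depends on the theory.\\\\
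\textit{Keywords:} provability logic, infinitary logic, Kripke incompleteness, Magari algebras, neighbourhood semantics, admissible sets.
\end{abstract}

\section{Introduction}
\label{s1}

A modal language with countable conjunctions and disjunctions can describe an infinite descending sequence by a single formula. Therefore, it is not clear in advance whether L\"ob's axiom still accounts for all reasoning about well-foundedness in such a language. In this article, we show that it does not, and we determine what is missing.

Recall that the finitary G\"odel-L\"ob logic $\GL$ has three classical semantics. It is the logic of transitive conversely well-founded Kripke frames \cite{Segerberg}, of scattered topological spaces \cite{Esakia}, and of provability in any sound recursively axiomatized extension of Peano arithmetic \cite{Solovay}.

Mojtahedi, Pakhomov and Sold\`a \cite{MPS} introduced two infinitary counterparts of $\GL$. One is a calculus of nested sequents with non-well-founded proofs, which they showed to be Kripke complete. The other is a Hilbert-style calculus with the Barcan axiom, which we denote by $\HGL$. They asked whether $\HGL$ is Kripke complete (see Section 3.1 of \cite{MPS}) and, more generally, whether completeness can be attained with well-founded proofs or without nested sequents. They also interpreted $\Box$ as provability in an infinitary theory over an admissible set. For certain theories over countable stable admissible sets, they located the resulting provability logic between the two calculi, leaving open whether either bound is exact. Note that, in the absence of L\"ob's axiom, Kripke completeness is well known \cite{Radev, TanakaOno}.

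Our approach comes from Shamkanov's work \cite{Shamkanov} on the finitary polymodal logic $\mathsf{GLP}$. He showed that non-well-founded derivations amount to the rule
\[
\omega\;\frac{\Box\varphi_1\to\varphi_0\qquad \Box\varphi_2\to\varphi_1\qquad \Box\varphi_3\to\varphi_2\qquad\dotso}{\varphi_0}\;.
\]
Algebraically, this rule says that the relation $\Box a\leqslant b$ is well-founded on elements other than $1$. It holds in every $\sigma$-complete Magari algebra, and the resulting ordinal heights allow him to define a scattered topology on the set of ultrafilters.

First, we write down a formula $\theta$ that expresses the rule ($\omega$) for a sequence of premises depending on the world of evaluation. This formula is Kripke valid, but it is not derivable in $\HGL$, which answers the question from \cite{MPS} in the negative. Then we use formulas of the same kind to show that Kripke validity is $\Pi_1$-complete over the hereditarily countable sets. Consequently, no Borel family of axioms and rules with countably many premises can repair the calculus. This remains so for non-well-founded derivations in which every infinite branch has to pass through infinitely many distinguished premises.

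After that, we turn to positive results. We adapt Shamkanov's representation theorem to countable meets and prove that $\HGL$ without the Barcan axiom is complete for scattered spaces. For $\HGL$ itself, heights measure the incompleteness exactly: a formula is Kripke valid if and only if its height in the Lindenbaum-Tarski algebra is at least $\omega_1$, and the height of $\theta$ is equal to $\omega_1$. This gives a Kripke complete Hilbert-style calculus with well-founded derivations and one rule with $\aleph_1$ premises.

Finally, we consider the provability interpretation and show that neither of the two bounds from \cite{MPS} is exact. Moreover, in contrast to Solovay's theorem, two sound theories over the same admissible set can have different provability logics.

\section{The calculus $\HGL$ and its models}
\label{s2}

In this section, we fix the language, the calculus and its semantics. Our metatheory is $\mathsf{ZFC}$, and the word ``countable'' means ``at most countable''.

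By $\HC$, we denote the set of hereditarily countable sets. It is convenient to have a propositional variable for every element of $\HC$.\footnote{Nothing depends on this choice, since a derivation contains only countably many variables.} In particular, we use three disjoint families of variables $p_i$, $q_{i,j}$ and $r_{i,j}$, where $i,j\in\HC$. \emph{Formulas} are generated from variables by forming $\neg\varphi$, $\varphi\to\psi$, $\Box\varphi$, $\bigwedge\Gamma$ and $\bigvee\Gamma$, where $\Gamma$ is a countable set of formulas. We put $\bot:=\bigvee\emptyset$ and $\top:=\bigwedge\emptyset$, and treat $\wedge$ and $\leftrightarrow$ as abbreviations. The set of formulas $\Fm$ is identified with a subset of $\HC$ in the usual way. Every formula has countably many subformulas.

The calculus $\HGL$, which is called $\mathcal{H}\GL_{\omega_1}$ in \cite{MPS}, is given as follows.\medskip

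\textit{Axioms}:
\begin{itemize}
\item[(i)] substitution instances of classical tautologies in $\neg$ and $\to$;
\item[(ii)] $\bigwedge\Gamma\to\varphi$ and $\varphi\to\bigvee\Gamma$, where $\varphi\in\Gamma$;
\item[(iii)] $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$;
\item[(iv)] $\Box\varphi\to\Box\Box\varphi$;
\item[(v)] $\Box(\Box\varphi\to\varphi)\to\Box\varphi$ \ (L\"ob's axiom);
\item[(vi)] $\bigwedge\{\Box\varphi\mid\varphi\in\Gamma\}\to\Box\bigwedge\Gamma$ \ (the Barcan axiom).
\end{itemize}

\textit{Inference rules}:
\[
\frac{\varphi\qquad\varphi\to\psi}{\psi}\;,\qquad
\frac{\varphi}{\Box\varphi}\;,\qquad
\frac{\psi\to\varphi\quad(\varphi\in\Gamma)}{\psi\to\bigwedge\Gamma}\;,\qquad
\frac{\varphi\to\psi\quad(\varphi\in\Gamma)}{\bigvee\Gamma\to\psi}\;.
\]
Derivations are well-founded trees. Since every rule has countably many premises, every derivation is countable. By $\HGL^-$, we denote the same calculus without axiom (vi).

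A \emph{neighbourhood frame} is a set of worlds $X$ with an operation $\Box$ on $\mathcal P(X)$. A \emph{model} $\mathcal M$ over this frame is given by a function $v\colon\Fm\to\mathcal P(X)$ that commutes with $\Box$ and interprets the other connectives by the corresponding operations on sets. We write $\mathcal M,x\vDash\varphi$ for $x\in v(\varphi)$, and call $\varphi$ \emph{true in $\mathcal M$} if $v(\varphi)=X$.

A \emph{Kripke model} is a model in which $\Box$ comes from a binary relation ``$x$ sees $y$'', that is, $\Box V$ consists of the worlds that see only elements of $V$. A Kripke model is a \emph{$\GL$-model} if its relation is transitive and there is no infinite sequence of worlds each of which sees the next one.

\begin{definition}
A formula is \emph{Kripke valid} if it is true in all $\GL$-models. The set of Kripke valid formulas is denoted by $\Val$.
\end{definition}

In any transitive Kripke model, all axioms except possibly (v) are true, and the rules preserve truth in the model. In a $\GL$-model, axiom (v) is true as well. Hence, all theorems of $\HGL$ are Kripke valid.

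\begin{lem}\label{countable model}
Any formula that is not Kripke valid is false at a world of a countable $\GL$-model.
\end{lem}
\begin{proof}
Assume $\varphi$ is false at a world $x$ of a $\GL$-model. For every world $y$ and every subformula $\Box\psi$ of $\varphi$ false at $y$, choose a world seen by $y$ at which $\psi$ is false. The closure of $\{x\}$ under these choices is countable. By induction on subformulas of $\varphi$, restricting the model to this closure does not change their truth values.
\end{proof}

The following boxed form of the rule ($\omega$) is noted in Section 3.1 of \cite{MPS}.

\begin{lem}\label{boxed omega}
For any sequence of formulas $(\varphi_k)_{k\in\N}$, we have
\[\HGL\vdash\bigwedge_{k\in\N}\Box(\Box\varphi_{k+1}\to\varphi_k)\to\Box\varphi_0.\]
\end{lem}
\begin{proof}
Put $\psi:=\bigwedge_k\varphi_k$ and $\eta:=\bigwedge_k(\Box\varphi_{k+1}\to\varphi_k)$. Since $\Box\psi\to\Box\varphi_{k+1}$ is derivable for every $k$, so is $\eta\to(\Box\psi\to\psi)$. Hence, we derive $\Box\eta\to\Box(\Box\psi\to\psi)$, then $\Box\eta\to\Box\psi$ by (v), and then $\Box\eta\to\Box\varphi_0$. It remains to apply (vi).
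\end{proof}

\section{Kripke incompleteness}
\label{s3}

In this section, we give an explicit Kripke valid formula that is not derivable in $\HGL$.

In Lemma \ref{boxed omega}, the sequence of formulas is fixed in advance. We now let the current world select a sequence from the variables $p_0,p_1,\dotsc$, reading $\Box q_{k,m}$ as ``$p_m$ may be taken as the $k$-th term''. Let $\theta$ be the formula
\[
\Big(\bigwedge_k\bigvee_m\Box q_{k,m}\;\wedge\bigwedge_{k,m,n}\big(\Box q_{k,m}\wedge\Box q_{k+1,n}\to\Box(\Box p_n\to p_m)\big)\Big)\to\bigvee_m\Box p_m,
\]
where all indices range over $\N$.

\begin{lem}\label{theta valid}
The formula $\theta$ is true in every neighbourhood model in which all theorems of $\HGL$ are true. In particular, $\theta$ is Kripke valid.
\end{lem}
\begin{proof}
Assume the antecedent of $\theta$ is true at a world $x$ of such a model. For each $k$, choose $m_k$ such that $\Box q_{k,m_k}$ is true at $x$. Then all formulas $\Box(\Box p_{m_{k+1}}\to p_{m_k})$ are true at $x$. By Lemma \ref{boxed omega}, so is $\Box p_{m_0}$.
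\end{proof}

This argument appeals to continuum many instances of Lemma \ref{boxed omega}, whereas a derivation contains only countably many axioms. To exploit the difference, we use the undefinability of well-orderings (cf. \cite{Lopez}) in its descriptive form. Let $\mathit{LO}$ be the set of strict linear orders on $\N$, considered as a closed subspace of $2^{\N\times\N}$.

\begin{prop}[Luzin and Sierpi\'nski, see \cite{Kechris}]\label{not Borel}
The set of well-orders is not a Borel subset of $\mathit{LO}$.
\end{prop}

For ${\lhd}\in\mathit{LO}$, we define a transitive Kripke model $\mathcal M_\lhd$ on $\N$. A world $m$ sees $n$ if and only if $n\lhd m$. For $n\in\N$, the variable $p_n$ is false exactly at the world $n$. All other variables are true everywhere.

\begin{lem}\label{Borel}
For any formula $\psi$ and any $m\in\N$, the set $B(\psi,m):=\{{\lhd}\in\mathit{LO}\mid\mathcal M_\lhd,m\vDash\psi\}$ is Borel.
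\end{lem}
\begin{proof}
We argue by induction on $\psi$. For a variable, the set is $\emptyset$ or $\mathit{LO}$. The non-modal connectives correspond to complements, countable unions and countable intersections. Finally,
\[B(\Box\psi,m)=\bigcap_{n\in\N}\big(\{{\lhd}\in\mathit{LO}\mid\text{not } n\lhd m\}\cup B(\psi,n)\big).\qedhere\]
\end{proof}

\begin{lem}\label{theta underivable}
For any Kripke valid formula $\eta$, we have $\HGL\nvdash\Box\eta\to\theta$.
\end{lem}
\begin{proof}
Assume there is a derivation of $\Box\eta\to\theta$. Let $\Lambda$ be the countable set of all $\psi$ such that the axiom $\Box(\Box\psi\to\psi)\to\Box\psi$ occurs in it. We call an order ${\lhd}\in\mathit{LO}$ \emph{good} if $\eta$ is true in $\mathcal M_\lhd$ and, for every $\psi\in\Lambda$, the set $\{n\mid\mathcal M_\lhd,n\nvDash\psi\}$ is empty or has a $\lhd$-least element. By Lemma \ref{Borel}, good orders form a Borel set. Every well-order is good. From Proposition \ref{not Borel}, we obtain a good order $\lhd$ and a sequence $(m_k)_{k\in\N}$ such that $m_{k+1}\lhd m_k$ for all $k$.

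We extend $\mathcal M_\lhd$ to a transitive model $\mathcal M$ by two new worlds $o$ and $e$. The world $o$ sees all other worlds and is seen by none. The world $e$ sees nothing and is seen only by $o$. For $k,m\in\N$, the variable $q_{k,m}$ is false at $e$ if $m\neq m_k$. In all other cases, variables are true at the new worlds. Note that the truth values of formulas at the worlds from $\N$ are unchanged.

We claim that, for $\psi\in\Lambda$, the formula $\Box(\Box\psi\to\psi)\to\Box\psi$ is true in $\mathcal M$. Suppose $\Box\psi$ is false at $x$. We have to find a world seen by $x$ at which $\Box\psi$ is true and $\psi$ is false.

Case 1. Suppose $x$ sees a world $n\in\N$ at which $\psi$ is false. Since $\lhd$ is good, there is a $\lhd$-least $n^\prime\in\N$ at which $\psi$ is false. Then $\Box\psi$ is true at $n^\prime$. Besides, $n^\prime=n$ or $n^\prime\lhd n$, so $x$ sees $n^\prime$.

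Case 2. Otherwise, $x=o$ and $\psi$ is false at $e$. Since $e$ sees nothing, it is the required world.

Thus, all axioms of the derivation are true in $\mathcal M$. Consequently, $\Box\eta\to\theta$ is true at $o$. The formula $\eta$ is true at all worlds from $\N$ because $\lhd$ is good. It is true at $e$ because $e$ alone forms a $\GL$-model. Hence, $\mathcal M,o\vDash\theta$.

On the other hand, $\mathcal M,o\vDash\Box q_{k,m}$ if and only if $m=m_k$. The variable $p_{m_k}$ is false only at the world $m_k$. This world sees $m_{k+1}$, so $\Box p_{m_{k+1}}$ is false there too. Therefore, $\mathcal M,o\vDash\Box(\Box p_{m_{k+1}}\to p_{m_k})$ for every $k$, and the antecedent of $\theta$ is true at $o$. Since $o$ sees every $m\in\N$, all formulas $\Box p_m$ are false at $o$. We obtain $\mathcal M,o\nvDash\theta$, a contradiction.
\end{proof}

\begin{thm}[incompleteness]\label{incompleteness}
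The formula $\theta$ is Kripke valid and is not derivable in $\HGL$. Moreover, there is no class of neighbourhood models with respect to which $\HGL$ is sound and complete.
\end{thm}
\begin{proof}
If $\theta$ were derivable, then so would be $\Box\top\to\theta$, contrary to Lemma \ref{theta underivable}. The remaining assertions follow from Lemma \ref{theta valid}.
\end{proof}

In particular, the Kripke complete calculus from \cite{MPS} is strictly stronger than $\HGL$.

\section{Calculi with countable derivations}
\label{s4}

In this section, we find the complexity of Kripke validity and conclude that the incompleteness is not caused by the particular choice of axioms.

We need some standard facts about admissible sets, i.e. transitive models of Kripke-Platek set theory $\KP$ (see \cite{Barwise}). A \emph{$\Sigma$-formula} is a finite formula obtained from $\Delta_0$-formulas by $\wedge$, $\vee$, bounded quantifiers and $\exists$. Provably in $\KP$, it is equivalent to a $\Sigma_1$-formula. A relation on an admissible set $A$ is \emph{$\Sigma_1$ over $A$} if it is defined in $A$ by a $\Sigma$-formula, possibly with parameters. It is \emph{$\Pi_1$ over $A$} if its complement is $\Sigma_1$. Functions defined from $\Sigma_1$-functions by recursion on sets or formulas are again $\Sigma_1$. If $\omega\in A$, then diagonalization of the universal $\Sigma_1$-relation gives a subset of $A$ that is $\Sigma_1$-definable without parameters and is not $\Pi_1$ over $A$.

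The set $\HC$ is admissible. By L\'evy's absoluteness lemma, a $\Sigma_1$-statement about its elements is true if and only if it holds in $\HC$. Any subset of $\HC$ given by a $\boldsymbol{\Sigma}^1_2$ condition on real codes, in particular by a Borel one, is $\Sigma_1$ over $\HC$ (see Chapter 25 of \cite{Jech}).

Let $\Phi$ be a sentence of the infinitary first-order language $\mathcal L_{\omega_1\omega}$ with equality and one binary relation $\in$, and let $D\in\HC$ be non-empty. We turn $\Phi$ into a modal formula $\Phi^D$ as follows. Quantifiers are expanded into conjunctions and disjunctions over $D$. After that, an atom $i\in j$ is replaced with $\Box q_{i,j}$, and an atom $i=j$ is replaced with its truth value $\top$ or $\bot$. For any world $x$ of any model $\mathcal M$, we have
\[\mathcal M,x\vDash\Phi^D\Longleftrightarrow(D,E_x)\vDash\Phi,\]
where $E_x:=\{(i,j)\in D^2\mid\mathcal M,x\vDash\Box q_{i,j}\}$. Let $\chi(\Phi,D)$ be the formula
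\[
\Big(\Phi^D\wedge\bigwedge_{i,j}(\Box q_{i,j}\leftrightarrow\neg\Box r_{i,j})\wedge\bigwedge_{i,j}\big(\Box q_{i,j}\to\Box(\Box p_i\to p_j)\big)\Big)\to\bigvee_j\Box p_j,
\]
where $i$ and $j$ range over $D$. The second conjunct will play a role only in the final section.

\begin{lem}\label{chi}
The formula $\chi(\Phi,D)$ is Kripke valid if and only if there is no well-founded relation $E$ on $D$ such that $(D,E)\vDash\Phi$.
\end{lem}
\begin{proof}
(if) Assume the antecedent of $\chi(\Phi,D)$ is true at a world $x$ of a $\GL$-model. Then $(D,E_x)\vDash\Phi$, so there is a sequence $(j_k)_{k\in\N}$ with $(j_{k+1},j_k)\in E_x$ for all $k$. By the third conjunct, all formulas $\Box(\Box p_{j_{k+1}}\to p_{j_k})$ are true at $x$. By Lemma \ref{boxed omega}, so is $\Box p_{j_0}$.

(only if) Assume $E$ is well-founded and $(D,E)\vDash\Phi$. We define a $\GL$-model on $D\cup\{o,e\}$, where $o$ and $e$ are new. For $i,j\in D$, the world $j$ sees $i$ if $(i,j)$ belongs to the transitive closure of $E$. In addition, $o$ sees all other worlds. The variable $p_j$ is false exactly at $j$. At the world $e$, we make $r_{i,j}$ false if $(i,j)\in E$, and $q_{i,j}$ false otherwise. In all other cases, variables are true.

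Then $E_o=E$, and the first two conjuncts are true at $o$. If $(i,j)\in E$, then $\Box p_i$ is false at $j$, so $\Box p_i\to p_j$ is true everywhere. Hence, the third conjunct is true at $o$. Since every $\Box p_j$ is false at $o$, so is $\chi(\Phi,D)$.
\end{proof}

For any set $a$, we define an infinitary first-order formula $\pi_a(x)$ by recursion:
\[\pi_a(x):=\forall y\in x\bigvee_{b\in a}\pi_b(y)\;\wedge\;\bigwedge_{b\in a}\exists y\in x\;\pi_b(y).\]
By induction on $a$, an element of a transitive set satisfies $\pi_a$ if and only if it is equal to $a$. For a $\Sigma_1$-formula $\sigma(x)$ without parameters, let $\Phi_{\sigma,a}$ be the conjunction of the axiom of extensionality and $\exists x\,(\pi_a(x)\wedge\sigma(x))$. Let $D_a$ be the union of $\omega$ and the transitive closure of $\{a\}$.

\begin{lem}\label{sigma}
For any set $a$, the statement $\sigma(a)$ is true if and only if there is a well-founded relation $E$ on $D_a$ such that $(D_a,E)\vDash\Phi_{\sigma,a}$.
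\end{lem}
\begin{proof}
(if) The structure $(D_a,E)$ is isomorphic to a transitive set. This set contains $a$ and satisfies $\sigma(a)$. Since $\Sigma_1$-formulas persist upwards, $\sigma(a)$ is true.

(only if) Take a transitive set that includes $D_a$ and contains a witness for $\sigma(a)$. It has an elementary substructure of cardinality $\lvert D_a\rvert$ including $D_a$. The Mostowski collapse of this substructure fixes $a$, so the resulting transitive set satisfies $\Phi_{\sigma,a}$. We transfer its membership relation to $D_a$ along a bijection.
\end{proof}

\begin{thm}\label{complexity}
The set $\Val$ is $\Pi_1$ over $\HC$, and every set that is $\Pi_1$ over $\HC$ is the preimage of $\Val$ under a total $\Sigma_1$-function. Consequently, $\Val$ is not $\Sigma_1$ over $\HC$.
\end{thm}
\begin{proof}
By Lemma \ref{countable model}, a formula $\varphi$ is not Kripke valid if and only if $\HC$ contains a transitive relation, an ordinal-valued function decreasing along it, and a correct table of truth values of the subformulas of $\varphi$ that makes $\varphi$ false somewhere. This is a $\Sigma_1$ condition. Since $\Fm$ is both $\Sigma_1$ and $\Pi_1$, the set $\Val$ is $\Pi_1$.

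Assume $P$ is $\Pi_1$ over $\HC$. There are $c\in\HC$ and a $\Sigma_1$-formula $\sigma$ without parameters such that, for $a\in\HC$, we have $a\in P$ if and only if $\sigma((a,c))$ is false. From Lemma \ref{chi} and Lemma \ref{sigma}, we obtain
\[a\in P\Longleftrightarrow\chi(\Phi_{\sigma,(a,c)},D_{(a,c)})\in\Val.\]
The formula on the right is constructed from $a$ by recursion, so it is a $\Sigma_1$-function of $a$. Since $P$ can be chosen not to be $\Sigma_1$, the set $\Val$ is not $\Sigma_1$.
\end{proof}

\begin{definition}
A \emph{countable calculus} consists of a set of \emph{inferences} and a function $s\colon\Fm\to\HC$, both $\Sigma_1$ over $\HC$. An inference is a triple in $\HC$ formed by a conclusion, a set of \emph{ordinary} premises and a set of \emph{progressing} premises. A \emph{derivation} is a tree constructed according to these inferences in which every infinite branch passes through infinitely many progressing premises. A formula $\varphi$ is \emph{provable} if there is a derivation of $s(\varphi)$.
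\end{definition}

The objects being derived may be formulas or ordinary, nested or labelled sequents. Axioms are inferences without premises. If there are no progressing premises, then derivations are well-founded. If the premises of the modal rule are declared progressing, then we obtain the condition on infinite branches used in \cite{Shamkanov2014, Shamkanov}.

\begin{cor}\label{no calculus}
No countable calculus proves exactly the Kripke valid formulas.
\end{cor}
\begin{proof}
Derivations are countable trees. The condition on infinite branches says that there is no infinite path consisting of ordinary premises. Equivalently, there is a function from nodes to countable ordinals that decreases from every conclusion to each of its ordinary premises. Hence, provability is $\Sigma_1$ over $\HC$, and Theorem \ref{complexity} applies.
\end{proof}

\begin{remark}
For the same reason, the correct proofs of the complete calculus from \cite{MPS} cannot be recognized by any $\Sigma_1$ condition. Note also that it does not help to allow conjunctions and disjunctions of arbitrary size in the derivations of $\HGL$. The existence of such a derivation is a $\Sigma_1$-statement, so, for a formula from $\Fm$, L\'evy's lemma yields a derivation in $\HC$.
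\end{remark}

\section{Representation of $\sigma$-complete Magari algebras}
\label{s5}

In this section, we show that the representation from Section 6 of \cite{Shamkanov} can be made to preserve countably many prescribed meets, provided that the algebra is $\sigma$-complete.

A \emph{Magari algebra} is a Boolean algebra with an operation $\Box$ that preserves $1$ and binary meets and satisfies $\Box(\Box a\to a)=\Box a$. This operation is monotone, and it is well known that $\Box a\leqslant\Box\Box a$. We write $\boxdot a$ for $a\wedge\Box a$. The algebra is \emph{$\sigma$-complete} if all its countable subsets have meets.

Let $\mathcal A$ be a $\sigma$-complete Magari algebra. Following \cite{Shamkanov}, we write $a\prec b$ for $\Box a\leqslant b$. By Proposition 2 of \cite{Shamkanov}, this relation is well-founded on the elements other than $1$. Indeed, if $\Box a_{k+1}\leqslant a_k$ for all $k$ and $b=\bigwedge_k a_k$, then $\Box b\leqslant b$, whence $1=\Box(\Box b\to b)=\Box b\leqslant b\leqslant a_0$.

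For $a\neq1$, the \emph{height} $\hgt(a)$ is the ordinal $\sup\{\hgt(b)+1\mid b\prec a\}$. Note that here $b\prec a$ implies $b\neq 1$. We let $\hgt(1):=\infty$ and $M(\gamma):=\{a\mid\hgt(a)\geqslant\gamma\}$. The sets $M(\gamma)$ decrease and are eventually equal to $\{1\}$. From the definition of height, we have
\begin{equation}\label{M}
a\in M(\gamma)\Longleftrightarrow\forall\beta<\gamma\;\;\exists b\in M(\beta)\;\;\Box b\leqslant a.
\end{equation}
For countable ordinals $\gamma$, we define $d_\gamma:=\bigvee_{\beta<\gamma}\Box d_\beta$.

\begin{lem}\label{filters}
For any ordinal $\gamma$, the set $M(\gamma)$ is a (possibly improper) filter closed under countable meets, and $\Box a\in M(\gamma+1)$ whenever $a\in M(\gamma)$. If $\gamma$ is countable, then $M(\gamma)=\{a\mid d_\gamma\leqslant a\}$.
\end{lem}
\begin{proof}
We argue by induction on $\gamma$. By (\ref{M}), the set $M(\gamma)$ is upward closed. Assume $a_n\in M(\gamma)$ for all $n\in\N$, and $\beta<\gamma$. Choose $b_n\in M(\beta)$ with $\Box b_n\leqslant a_n$. By the induction hypothesis, $b:=\bigwedge_n b_n$ belongs to $M(\beta)$. By monotonicity, $\Box b\leqslant\bigwedge_n a_n$. Hence, $\bigwedge_n a_n\in M(\gamma)$.

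If $a\in M(\gamma)$, then $a\in M(\beta)$ for all $\beta\leqslant\gamma$, and (\ref{M}) gives $\Box a\in M(\gamma+1)$. Finally, for countable $\gamma$, the induction hypothesis and (\ref{M}) show that $a\in M(\gamma)$ if and only if $\Box d_\beta\leqslant a$ for all $\beta<\gamma$, i.e. $d_\gamma\leqslant a$.
\end{proof}

Let $Q$ be a countable family of subsets of a Boolean algebra, each of which has a meet. A \emph{$Q$-ultrafilter} is an ultrafilter $u$ such that $\bigwedge S\in u$ whenever $S\in Q$ and $S\subset u$. A filter $F$ is \emph{$Q$-closed} if, for any $S\in Q$ and any element $b$,
\[\{b\vee s\mid s\in S\}\subset F\Longrightarrow b\vee\bigwedge S\in F.\]
We use the following form of the Rasiowa-Sikorski lemma (cf. \cite{RS, TanakaOno}).

\begin{lem}\label{RS}
Suppose $F$ is a $Q$-closed filter and $a\notin F$. Then there is a $Q$-ultrafilter $u$ such that $F\subset u$ and $a\notin u$.
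\end{lem}
\begin{proof}
We may assume that $Q=\{S_n\mid n\in\N\}$. We construct elements $a=a_0\leqslant a_1\leqslant\dotso$ outside $F$. Since $a_n\notin F$, one of the elements $a_n\vee\neg\bigwedge S_n$ and $a_n\vee\bigwedge S_n$ is outside $F$. If the first one is, we take it as $a_{n+1}$. Otherwise, $a_n\vee s\notin F$ for some $s\in S_n$, and we put $a_{n+1}:=a_n\vee s$. The ideal generated by all $a_n$ is disjoint from $F$, so some ultrafilter $u\supset F$ contains none of them. For every $n$, we have $\bigwedge S_n\in u$ or $S_n\not\subset u$.
\end{proof}

A topological space $X$ is \emph{scattered} if every non-empty subspace has an isolated point. For $V\subset X$, let $\mathit{cd}(V)$ be the set of points $x$ that have an open neighbourhood $U$ with $U\setminus\{x\}\subset V$. For a scattered space, $\mathcal P(X)$ with the operation $\mathit{cd}$ is a Magari algebra \cite{Simmons, Esakia}.

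\begin{thm}\label{representation}
Suppose $\mathcal A$ is a $\sigma$-complete Magari algebra and $Q$ is a countable family of its countable subsets. Then there are a scattered space $X$ and an embedding $a\mapsto\widehat a$ of $\mathcal A$ into $(\mathcal P(X),\mathit{cd})$ such that $\widehat{\bigwedge S}=\bigcap\{\widehat s\mid s\in S\}$ for all $S\in Q$.\footnote{The rank and the topology below are those of Lemma 9 from \cite{Shamkanov}. The additional point is that, by Lemma \ref{filters}, all required witnesses can be found among $Q$-ultrafilters.}
\end{thm}
\begin{proof}
Let $X$ be the set of $Q$-ultrafilters of $\mathcal A$ and $\widehat a:=\{u\in X\mid a\in u\}$. By Lemma \ref{filters} and the law $b\vee\bigwedge S=\bigwedge_{s\in S}(b\vee s)$, all filters $M(\gamma)$, including $\{1\}$, are $Q$-closed. The map $a\mapsto\widehat a$ is a Boolean homomorphism preserving the meets from $Q$. It is injective by Lemma \ref{RS}.

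For $u\in X$, let $\rk(u)$ be the least $\gamma$ such that $M(\gamma+1)\subset u$. Whenever $\Box a\in u$, we put
\[N(u,a):=\{u\}\cup\{w\in X\mid\boxdot a\in w\text{ and }\rk(w)<\rk(u)\}.\]
We declare $V\subset X$ open if, for every $u\in V$, it includes a set of the form $N(u,a)$. This is a topology, since $N(u,1)$ is always defined and $N(u,a)\cap N(u,b)=N(u,a\wedge b)$. If $w\in N(u,a)$, then $\Box a\in w$ and $N(w,a)\subset N(u,a)$. Hence, the sets $N(u,a)$ are open and form a base at $u$. If $u$ has the least rank in a set $Y\subset X$, then $Y\cap N(u,1)=\{u\}$. Therefore, $X$ is scattered.

It remains to check that $\widehat{\Box a}=\mathit{cd}(\widehat a)$. If $\Box a\in u$, then $N(u,a)\setminus\{u\}\subset\widehat a$, so $u\in\mathit{cd}(\widehat a)$.

Now assume $\Box a\notin u$, and consider any basic neighbourhood $N(u,b)$. Put $c:=\boxdot b\to a$. Since $\Box b\in u$ and $\Box b\wedge\Box c\leqslant\Box{\boxdot b}\wedge\Box c\leqslant\Box a$, we have $\Box c\notin u$. In particular, $c\neq1$. Let $\gamma:=\hgt(c)$. By Lemma \ref{filters}, $\Box c\in M(\gamma+1)$. Thus, $M(\gamma+1)\not\subset u$ and $\gamma<\rk(u)$. Since $c\notin M(\gamma+1)$, Lemma \ref{RS} gives $w\in X$ such that $M(\gamma+1)\subset w$ and $c\notin w$. We have $\rk(w)\leqslant\gamma<\rk(u)$, $\boxdot b\in w$ and $a\notin w$. Hence, $w$ belongs to $N(u,b)\setminus\{u\}$ and not to $\widehat a$. We conclude that $u\notin\mathit{cd}(\widehat a)$.
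\end{proof}

\section{Neighbourhood and Kripke completeness}
\label{s6}

In this section, we obtain two complete calculi with well-founded derivations, one by removing the Barcan axiom and the other by adding a rule with uncountably many premises.

Formulas modulo derivable equivalence in $\HGL$ or in $\HGL^-$ form a Magari algebra, the \emph{Lindenbaum-Tarski algebra} of the calculus. We denote the class of $\varphi$ by $[\varphi]$. By axioms (ii) and the infinitary rules, $[\bigwedge\Gamma]$ and $[\bigvee\Gamma]$ are the meet and the join of $\{[\psi]\mid\psi\in\Gamma\}$. Hence, both algebras are $\sigma$-complete.

For a formula $\varphi$, let $Q_\varphi$ be the countable family consisting of the sets $\{[\psi]\mid\psi\in\Gamma\}$ for subformulas $\bigwedge\Gamma$ of $\varphi$ and the sets $\{[\neg\psi]\mid\psi\in\Gamma\}$ for subformulas $\bigvee\Gamma$ of $\varphi$.

\begin{thm}[neighbourhood completeness]\label{neighbourhood completeness}
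A formula is derivable in $\HGL^-$ if and only if it is true in all models over frames $(X,\mathit{cd})$, where $X$ is a scattered space.
\end{thm}
\begin{proof}
Soundness holds because $(\mathcal P(X),\mathit{cd})$ is a Magari algebra. Assume $\HGL^-\nvdash\varphi$. We apply Theorem \ref{representation} to the Lindenbaum-Tarski algebra of $\HGL^-$ and the family $Q_\varphi$, and put $v(p):=\widehat{[p]}$ for all variables $p$. By induction, $v(\psi)=\widehat{[\psi]}$ for every subformula $\psi$ of $\varphi$. The cases of $\bigwedge$ and $\bigvee$ hold by the choice of $Q_\varphi$. Since $[\varphi]\neq1$, we obtain $v(\varphi)\neq X$.
\end{proof}

We return to the calculus $\HGL$. The next lemma is standard (cf. \cite{Radev, TanakaOno, MPS}), and we include its short proof.

\begin{lem}\label{transitive}
If $\HGL\nvdash\varphi$, then $\varphi$ is false at a world of a transitive Kripke model.
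\end{lem}
\begin{proof}
In the Lindenbaum-Tarski algebra of $\HGL$, let $\mathcal B$ be the countable Magari subalgebra generated by the classes of subformulas of $\varphi$. Let $Q$ be the least family that includes $Q_\varphi$ and, together with $S$, contains $\{\Box(b\vee s)\mid s\in S\}$ for every $b\in\mathcal B$. By the Barcan axiom, the meet of the latter set is $\Box(b\vee\bigwedge S)$. Hence, $Q$ is a countable family of subsets of $\mathcal B$ whose meets belong to $\mathcal B$.

As worlds, we take the $Q$-ultrafilters of $\mathcal B$. A world $u$ sees $w$ if the filter $F_u:=\{a\in\mathcal B\mid\Box a\in u\}$ is included in $w$. This relation is transitive by axiom (iv). By the choice of $Q$, every $F_u$ is $Q$-closed. From Lemma \ref{RS}, we see that $\Box a\in u$ if and only if $a$ belongs to all worlds seen by $u$. Let a variable $p$ of $\varphi$ be true at $u$ exactly when $[p]\in u$. By induction, a subformula $\psi$ of $\varphi$ is true at $u$ if and only if $[\psi]\in u$. Applying Lemma \ref{RS} to the filter $\{1\}$, we find a world that does not contain $[\varphi]$.
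\end{proof}

For countable ordinals $\gamma$, we define formulas $\delta_\gamma:=\bigvee_{\beta<\gamma}\Box\delta_\beta$. Suppose $x$ is a world of a transitive Kripke model from which no infinite path starts. The \emph{depth} of $x$ is the least ordinal greater than the depths of all worlds seen by $x$. By induction on $\gamma$, the formula $\delta_\gamma$ is true exactly at the worlds whose depth is defined and is less than $\gamma$.

\begin{thm}\label{height}
For any formula $\varphi$, the following conditions are equivalent:
\begin{enumerate}
\item $\varphi$ is Kripke valid;
\item $\HGL\vdash\delta_\gamma\to\varphi$ for every $\gamma<\omega_1$;
\item $\hgt([\varphi])\geqslant\omega_1$ in the Lindenbaum-Tarski algebra of $\HGL$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $[\delta_\gamma]=d_\gamma$, the last two conditions are equivalent by Lemma \ref{filters}.

Assume $\HGL\nvdash\delta_\gamma\to\varphi$. By Lemma \ref{transitive}, there is a world $x$ of a transitive model at which $\delta_\gamma$ is true and $\varphi$ is false. No infinite path starts from $x$. Hence, $x$ and the worlds seen by $x$ form a $\GL$-model, and $\varphi$ is not Kripke valid.

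Conversely, assume $\varphi$ is not Kripke valid. By Lemma \ref{countable model}, it is false at a world of a countable $\GL$-model. The depth of this world is less than some $\gamma<\omega_1$. Then $\delta_\gamma\to\varphi$ is not Kripke valid and, therefore, is not derivable.
\end{proof}

\begin{cor}[Kripke completeness]\label{Kripke completeness}
The calculus $\HGL$ extended with the rule\footnote{This is a transfinite version of Tanaka's rule for predicate provability logic \cite{Tanaka}, whose premises are indexed by natural numbers.}
\[\omega_1\;\frac{\delta_\gamma\to\varphi\quad(\gamma<\omega_1)}{\varphi}\]
derives exactly the Kripke valid formulas. A single application of this rule, at the root of a derivation, is always sufficient.
\end{cor}
\begin{proof}
The rule preserves Kripke validity by the last paragraph of the previous proof. The rest follows from the second condition of Theorem \ref{height}.
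\end{proof}

\begin{cor}
In the Lindenbaum-Tarski algebra of $\HGL$, we have $\hgt([\theta])=\omega_1$.
\end{cor}
\begin{proof}
By Lemma \ref{theta valid} and Theorem \ref{height}, $\hgt([\theta])\geqslant\omega_1$. If the inequality were strict, then (\ref{M}) would give $[\eta]\in M(\omega_1)$ with $\HGL\vdash\Box\eta\to\theta$. Such a formula $\eta$ is Kripke valid, which contradicts Lemma \ref{theta underivable}.
\end{proof}

\section{From modal formulas to provability in set theory}
\label{s7}

We now compare $\HGL$ and $\Val$ with provability logics of infinitary theories. The interpretation is the one proposed in \cite{MPS}. To make the arguments independent of the details of formalization, we list the properties of provability that are used.

Let $A$ be a countable admissible set with $\omega\in A$. By \emph{sentences}, we mean the sentences of $\mathcal L_{\omega_1\omega}$ that belong to $A$, in the signature with $\in$ and a constant $\bar a$ for each $a\in A$. Suppose $T$ is a set of sentences that is $\Sigma_1$ over $A$ and contains $\KP$ together with the axioms
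\[\forall x\,\Big(x\in\bar a\leftrightarrow\bigvee_{b\in a}x=\bar b\Big)\qquad(a\in A).\]
By the Barwise completeness theorem \cite{Barwise}, $T\vdash\Phi$ if and only if $\Phi$ holds in all models of $T$. Up to isomorphism, these models are end extensions of $A$. Hence, $T$ proves all $\Sigma$-sentences with constants that are true in $A$.

\begin{definition}\label{theory}
A \emph{theory over $A$} is a set $T$ as above together with a $\Sigma$-formula $\Prv(x)$, possibly with constants, such that the following conditions hold for all sentences $\Phi$ and $\Psi$, where $\Box_T\Phi$ stands for $\Prv(\bar\Phi)$:
\begin{itemize}
\item[(a)] $T\vdash\Phi$ if and only if $A\vDash\Box_T\Phi$;
\item[(b)] $T\vdash\Box_T(\Phi\to\Psi)\to(\Box_T\Phi\to\Box_T\Psi)$;
\item[(c)] $T\vdash\Phi\to\Box_T\Phi$ if $\Phi$ is a $\Sigma$-sentence with constants;
\item[(d)] if $T\vdash\Box_T\Phi\to\Phi$, then $T\vdash\Phi$.
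\end{itemize}
\end{definition}

These are the familiar properties of a natural provability predicate, (c) being formalized $\Sigma$-completeness and (d) being L\"ob's theorem. We refer to \cite{MPS} for the development of formalized provability over admissible sets. By (a), $T\vdash\Phi$ implies $T\vdash\Box_T\Phi$. Together with (b), this shows that $T\vdash\Phi\to\Psi$ implies $T\vdash\Box_T\Phi\to\Box_T\Psi$.

A \emph{realization} for a modal formula $\varphi\in A$ is a function $f\in A$ that assigns sentences to the variables of $\varphi$. The sentence $f_T(\varphi)$ is obtained by making this substitution and reading $\Box$ as $\Box_T$. The \emph{provability logic} $\PL(T)$ is the set of all $\varphi\in A$ such that $T\vdash f_T(\varphi)$ for every realization $f$.

The next lemma says that the rule ($\omega$) can be used inside a model of $T$, with the set of premises selected by the model.\footnote{The proof follows the idea by which Pakhomov and Walsh \cite{PW} exclude descending sequences in the reflection order.}

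\begin{lem}\label{internal}
Suppose $T$ is a theory over $A$, a family of sentences $(\Phi_j)_{j\in D}$ belongs to $A$, and $\mathfrak M\vDash T$. Suppose $S\in\mathfrak M$ is a subset of $D$ such that, for every $j\in S$, there is $i\in S$ with $\mathfrak M\vDash\Box_T(\Box_T\Phi_i\to\Phi_j)$. Then $\mathfrak M\vDash\Box_T\Phi_j$ for all $j\in S$.
\end{lem}
\begin{proof}
The function $h\colon(i,j)\mapsto(\Box_T\Phi_i\to\Phi_j)$ belongs to $A$. For $j\in D$, consider the $\Sigma$-sentence
\[\Theta_j:=\exists z\,\big(z\subset\bar D\wedge\bar j\in z\wedge\forall y\in z\;\exists x\in z\;\Prv(\bar h(x,y))\big).\]
Put $\Psi:=\bigwedge_{j\in D}(\Theta_j\to\Box_T\Phi_j)$. Since $\mathfrak M\vDash\Theta_j$ for all $j\in S$, it is sufficient to show that $T\vdash\Psi$. By (d), we only need $T\vdash\Box_T\Psi\to\Psi$.

Assume $\Box_T\Psi$ and $\Theta_j$ hold in a model of $T$. A witness for $\Theta_j$ contains some $i\in D$ for which $\Box_T(\Box_T\Phi_i\to\Phi_j)$ holds. The same witness shows that $\Theta_i$ holds. By (c), so does $\Box_T\Theta_i$. Since $T\vdash\Psi\to(\Theta_i\to\Box_T\Phi_i)$, we obtain $\Box_T\Box_T\Phi_i$ from $\Box_T\Psi$ and $\Box_T\Theta_i$. Applying (b), we conclude that $\Box_T\Phi_j$ holds.
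\end{proof}

\begin{thm}\label{lower bound}
For any countable admissible set $A$ containing $\omega$ and any theory $T$ over $A$, we have $\theta\in\PL(T)$. Consequently, $\HGL$ is incomplete for the provability interpretation in $T$.
\end{thm}
\begin{proof}
Since $\omega\in A$, we have $\theta\in A$. Assume $f$ is a realization and the antecedent of $f_T(\theta)$ holds in a model $\mathfrak M$ of $T$. Write $\Prv(x)$ as $\exists z\,\mathit{Prf}(z,x)$, where $\mathit{Prf}$ is $\Delta_0$. The function $g\colon(k,m)\mapsto f(q_{k,m})$ belongs to $A$, and
\[\mathfrak M\vDash\forall k\in\bar\omega\;\exists z\;\exists m\in\bar\omega\;\mathit{Prf}(z,\bar g(k,m)).\]
By collection, the quantifier $\exists z$ can be bounded by some $c\in\mathfrak M$. By $\Delta_0$-separation, $\mathfrak M$ contains the non-empty set
\[S:=\{m\in\omega\mid\mathfrak M\vDash\exists k\in\bar\omega\;\exists z\in c\;\mathit{Prf}(z,\bar g(k,m))\}.\]
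Suppose $m\in S$. Then $\mathfrak M\vDash\Box_Tf(q_{k,m})$ for some $k$. By the choice of $c$, there is $n\in S$ with $\mathfrak M\vDash\Box_Tf(q_{k+1,n})$. The antecedent of $f_T(\theta)$ gives $\mathfrak M\vDash\Box_T(\Box_Tf(p_n)\to f(p_m))$. By Lemma \ref{internal}, $\mathfrak M\vDash\Box_Tf(p_m)$ for all $m\in S$. Hence, $\mathfrak M\vDash f_T(\theta)$. The last assertion follows from Theorem \ref{incompleteness}.
\end{proof}

We turn to the upper bound. An ordinal $\alpha$ is \emph{stable} if $L_\alpha$ is a $\Sigma_1$-elementary substructure of the constructible universe $L$. In this case, $L_\alpha$ is admissible and contains $\omega$ (see \cite{Barwise}). In the rest of the section, $A=L_\alpha$ for a countable stable ordinal $\alpha$.

\begin{lem}\label{selection}
Suppose $T$ is a theory over $A$ and a relation $G(x,y)$ is $\Sigma_1$ over $A$. Then there is a $\Sigma$-formula $W(x,y)$ with the following property. Whenever $a\in A$ and $G(a,b)$ holds for some $b\in A$, one such $b$ satisfies
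\[T\vdash\forall y\,(W(\bar a,y)\leftrightarrow y=\bar b).\]
\end{lem}
\begin{proof}
Let $G$ be defined by $\exists z\,G_0(x,y,z)$, where $G_0$ is a $\Delta_0$-formula with constants. Provably in $\KP$, the canonical order $<_L$ on constructible sets is linear, and the function sending a constructible set to the set of its predecessors has a $\Sigma$-definable graph (see \cite{Barwise, Devlin}). Hence, there is a $\Sigma$-formula $W(x,y)$ saying that, for some $z$, the pair $(y,z)$ is the $<_L$-least constructible pair with $G_0(x,y,z)$. The theory $\KP$ proves that such $y$ is unique. If $G(a,b)$ holds for some $b$, then $A\vDash W(\bar a,\bar b)$ for one of them, and this $\Sigma$-sentence is provable in $T$.
\end{proof}

For a theory $T$ over $A$ and $\gamma<\alpha$, let $\Delta_\gamma$ be the interpretation of the variable-free formula $\delta_\gamma$, i.e. $\Delta_\gamma=\bigvee_{\beta<\gamma}\Box_T\Delta_\beta$. We say that $T$ has \emph{full height} if $T\nvdash\Delta_\gamma$ for all $\gamma<\alpha$. Every theory true in $A$ has full height. Indeed, if such a theory proves $\Delta_\gamma$, then $A\vDash\Box_T\Delta_\beta$ for some $\beta<\gamma$, and it proves $\Delta_\beta$ by (a). So there is no least such $\gamma$.

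\begin{thm}\label{upper bound}
Suppose $\alpha$ is a countable stable ordinal, $A=L_\alpha$, and $T$ is a theory over $A$ of full height. Then there is a Kripke valid formula $\chi\in A$ such that $\chi\notin\PL(T)$. Moreover, there is a sentence $\Upsilon$ true in $A$ such that $\chi\in\PL(T^\prime)$ for every theory $T^\prime$ over $A$ that proves $\Upsilon$.
\end{thm}
\begin{proof}
Let $K\subset A$ be a set that is $\Sigma_1$-definable without parameters and is not $\Pi_1$ over $A$. Let $\sigma(x)$ be a $\Sigma_1$-formula expressing that the definition of $K$ holds of $x$ in $L$. By stability, for $a\in A$, we have
\[a\in K\Longleftrightarrow\sigma(a)\Longleftrightarrow L\vDash\sigma(a).\]
Put $\chi_a:=\chi(\Phi_{\sigma,a},D_a)$. This formula belongs to $A$. By Lemma \ref{chi} and Lemma \ref{sigma}, it is Kripke valid whenever $a\notin K$.

Let $G(a,y)$ say that $y$ is a pair $(E,h)$ such that $E\subset D_a^2$, $(D_a,E)\vDash\Phi_{\sigma,a}$, and, for some function $g\colon D_a\to\alpha$ from $A$,
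\[(i,j)\in E\Longrightarrow g(i)<g(j),\qquad h=(\Delta_{g(j)})_{j\in D_a}.\]
This relation is $\Sigma_1$ over $A$. If $a\in K$, then Lemma \ref{sigma}, applied inside $L$, gives a relation $E\in L$ with $(D_a,E)\vDash\Phi_{\sigma,a}$ together with its rank function $g\in L$. By stability, such $E$ and $g$ exist in $A$. Hence, $G(a,y)$ holds for some $y\in A$.

Let $W$ be obtained from $G$ by Lemma \ref{selection}. For every $a\in A$, we define a realization $f^a$ for $\chi_a$:
\begin{align*}
f^a(q_{i,j})&:=\exists E\,\exists h\,\big(W(\bar a,(E,h))\wedge(\bar i,\bar j)\in E\big),\\
f^a(r_{i,j})&:=\neg f^a(q_{i,j}),\\
f^a(p_j)&:=\exists E\,\exists h\,\big(W(\bar a,(E,h))\wedge\Prv(h(\bar j))\big).
\end{align*}
The function $a\mapsto f^a_T(\chi_a)$ is total and $\Sigma_1$ over $A$. By (a), the set $K^\prime:=\{a\in A\mid T\vdash f^a_T(\chi_a)\}$ is $\Sigma_1$ over $A$.

We claim that $K\cap K^\prime=\emptyset$. Assume $a\in K$. Let $(E,h)$ be the pair selected by $W$, and let $g$ be a corresponding function. Then $T$ proves $f^a(q_{i,j})$ if $(i,j)\in E$ and refutes it otherwise. In addition,
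\[T\vdash f^a(p_j)\leftrightarrow\Box_T\Delta_{g(j)}.\]
Choose $\gamma<\alpha$ such that $g(j)+1<\gamma$ for all $j\in D_a$. Since $T$ has full height, there is a model $\mathfrak M$ of $T$ in which $\Box_T\Delta_\beta$ is false for all $\beta<\gamma$. In particular, $\Box_T\bot$ is false in $\mathfrak M$. Consequently,
\[\mathfrak M\vDash\Box_Tf^a(q_{i,j})\Longleftrightarrow(i,j)\in E\Longleftrightarrow\mathfrak M\nvDash\Box_Tf^a(r_{i,j}).\]
Thus, the first two conjuncts in the antecedent of $f^a_T(\chi_a)$ hold in $\mathfrak M$. If $(i,j)\in E$, then $g(i)<g(j)$, whence $T\vdash f^a(p_i)\to\Delta_{g(j)}$ and $T\vdash\Box_Tf^a(p_i)\to f^a(p_j)$. So the third conjunct holds as well. Finally, for every $j$, we have $T\vdash f^a(p_j)\to\Delta_{g(j)+1}$, and therefore $\Box_Tf^a(p_j)$ is false in $\mathfrak M$. We obtain $\mathfrak M\nvDash f^a_T(\chi_a)$ and $a\notin K^\prime$, which proves the claim.

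Since $A\setminus K$ is not $\Sigma_1$ over $A$, there is $a\in A\setminus(K\cup K^\prime)$. The formula $\chi:=\chi_a$ is Kripke valid and does not belong to $\PL(T)$.

It remains to find $\Upsilon$. We write $D$ for $D_a$ and $\Phi$ for $\Phi_{\sigma,a}$. Let $\Phi^D[E]$ be the first-order infinitary formula with the free variable $E$ obtained from $\Phi^D$ by replacing each $\Box q_{i,j}$ with $(\bar i,\bar j)\in E$. Put
\[\Upsilon:=\forall E\,\big(\Phi^D[E]\to\exists S\,(\emptyset\neq S\subset\bar D\wedge\forall j\in S\;\exists i\in S\;(i,j)\in E)\big).\]
Suppose $E\in A$ satisfies $\Phi^D[E]$. Since $a\notin K$, Lemma \ref{sigma}, applied inside $L$, shows that $E\cap D^2$ is not well-founded in $L$. Hence, a required set $S$ exists in $L$ and, by stability, in $A$. Thus, $A\vDash\Upsilon$.

Assume $T^\prime\vdash\Upsilon$, $f$ is any realization for $\chi$, and the antecedent of $f_{T^\prime}(\chi)$ holds in a model $\mathfrak M$ of $T^\prime$. By the second conjunct, the relation
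\[E:=\{(i,j)\in D^2\mid\mathfrak M\vDash\Box_{T^\prime}f(q_{i,j})\}\]
and its complement in $D^2$ are both $\Sigma$-definable in $\mathfrak M$. By $\Delta$-separation, $E$ is a set of $\mathfrak M$. The first conjunct gives $\mathfrak M\vDash\Phi^D[E]$. Now $\Upsilon$ provides a non-empty set $S\in\mathfrak M$, to which Lemma \ref{internal} applies by the third conjunct. We obtain $\mathfrak M\vDash\Box_{T^\prime}f(p_j)$ for $j\in S$. Consequently, $\chi\in\PL(T^\prime)$.
\end{proof}

\begin{cor}
Suppose $\alpha$ is a countable stable ordinal and $T$ is a theory over $A=L_\alpha$. Then $\PL(T)$ is not included in the set of theorems of $\HGL$, and $\PL(T)\neq\Val\cap A$. If $T$ is true in $A$, then $\PL(T^\prime)\neq\PL(T)$ for an extension $T^\prime$ of $T$ by one sentence true in $A$.
\end{cor}
\begin{proof}
The first assertion is Theorem \ref{lower bound}. If $T$ has full height, then the second one follows from Theorem \ref{upper bound}. Otherwise, $\PL(T)$ contains some $\delta_\gamma$, which is false at any world of depth $\gamma$.

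If $T$ is true in $A$, then it has full height. Take $\chi$ and $\Upsilon$ from Theorem \ref{upper bound}. Let $T^\prime$ be $T\cup\{\Upsilon\}$ with the predicate saying of $x$ that the implication from $\Upsilon$ to $x$ satisfies $\Prv$. Conditions (a)--(d) for $T^\prime$ follow from those for $T$, since $T^\prime\vdash\Phi$ is equivalent to $T\vdash\Upsilon\to\Phi$. We have $\chi\in\PL(T^\prime)\setminus\PL(T)$.
\end{proof}

\begin{remark}
In its dependence on the theory, infinitary provability logic resembles predicate provability logic (see \cite{Montagna}) rather than $\GL$. We have not obtained an axiomatization of $\PL(T)$ for an individual sound theory $T$, and we do not know whether this set is $\Sigma_1$ over $A$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Barwise} J.~Barwise, \emph{Admissible sets and structures}, Springer, 1975.

\bibitem{Devlin} K.~J.~Devlin, \emph{Constructibility}, Springer, 1984.

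\bibitem{Esakia} L.~Esakia, \emph{Diagonal constructions, L\"ob's formula and Cantor's scattered spaces}, Studies in Logic and Semantics, Metsniereba, Tbilisi, 1981, pp.~128--143 (in Russian).

\bibitem{Jech} T.~Jech, \emph{Set theory}, third ed., Springer, 2003.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Lopez} E.~G.~K.~Lopez-Escobar, \emph{On defining well-orderings}, Fundamenta Mathematicae \textbf{59} (1966), 13--21.

\bibitem{MPS} M.~Mojtahedi, F.~Pakhomov, and G.~Sold\`a, \emph{Infinitary provability logic}, arXiv:2609.24795, 2026.

\bibitem{Montagna} F.~Montagna, \emph{The predicate modal logic of provability}, Notre Dame Journal of Formal Logic \textbf{25} (1984), 179--189.

\bibitem{PW} F.~Pakhomov and J.~Walsh, \emph{Reflection ranks and ordinal analysis}, Journal of Symbolic Logic \textbf{86} (2021), 1350--1384.

\bibitem{Radev} S.~Radev, \emph{Infinitary propositional normal modal logic}, Studia Logica \textbf{46} (1987), 291--309.

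\bibitem{RS} H.~Rasiowa and R.~Sikorski, \emph{A proof of the completeness theorem of G\"odel}, Fundamenta Mathematicae \textbf{37} (1950), 193--200.

\bibitem{Segerberg} K.~Segerberg, \emph{An essay in classical modal logic}, Uppsala, 1971.

\bibitem{Shamkanov2014} D.~Shamkanov, \emph{Circular proofs for the G\"odel-L\"ob provability logic}, Mathematical Notes \textbf{96} (2014), 575--585.

\bibitem{Shamkanov} D.~Shamkanov, \emph{(Non-)well-founded derivations in the provability logic $\mathsf{GLP}$}, arXiv preprint, April 2025.

\bibitem{Simmons} H.~Simmons, \emph{Topological aspects of suitable theories}, Proceedings of the Edinburgh Mathematical Society \textbf{19} (1975), 383--391.

\bibitem{Solovay} R.~M.~Solovay, \emph{Provability interpretations of modal logic}, Israel Journal of Mathematics \textbf{25} (1976), 287--304.

\bibitem{Tanaka} Y.~Tanaka, \emph{A cut-free proof system for a predicate extension of the logic of provability}, Reports on Mathematical Logic \textbf{53} (2018), 97--109.

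\bibitem{TanakaOno} Y.~Tanaka and H.~Ono, \emph{Rasiowa-Sikorski lemma and Kripke completeness of predicate and infinitary modal logics}, Advances in Modal Logic, vol.~2, CSLI Publications, 2001.

\end{thebibliography}

\end{document}
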